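# Cut Elimination for Mixed Linear and Graded Logic: Moves, Values, and Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mixed Graded/Linear logic $\mathsf{mGL}$ of Vollmer, Marshall, Eades and Orchard factors a semiring-graded modality through two connected sequent calculi. Its central proof-theoretic result is cut elimination, originally obtained by a multicut reduction argument with about ninety cases. We give a short, self-contained proof for every preordered semiring. All left and structural rules of $\mathsf{mGL}$ can be read as rewriting steps on contexts, and the steps of the graded fragment are stable under multiplication by a grade. Interpreting formulas as sets of contexts closed under these steps, we obtain the theorem from one induction on proofs and one independent induction on formulas. No multicut, cut rank or commuting conversion is needed, and the argument computes the cut-free proof.

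**Keywords:** linear logic, graded modal logic, cut elimination, normalisation by evaluation

## 1 Introduction

Linear logic [6] allows a hypothesis to be copied or discarded only when it is marked by the modality $!$. Benton [3] explained this modality as a round trip between a linear logic and an intuitionistic one. Graded logics record more about each hypothesis, annotating it with an element of a semiring. Vollmer, Marshall, Eades and Orchard [13] brought the two ideas together in $\mathsf{mGL}$. It has a graded fragment $\mathsf{GS}$ and a mixed fragment $\mathsf{MS}$, joined by modalities $\mathsf{Lin}$ and $\mathsf{Grd}_r$ whose composite is a graded version of $!$.

The metatheory of $\mathsf{mGL}$ rests on its cut elimination theorem [13, Section 2.2]: an algorithm turns any proof, in either fragment, into a cut-free proof of the same sequent. The original argument generalises graded cut to a multicut, whose grades are given by a matrix product. It then proves three mutually dependent reduction statements by comparing the last rules of two proofs. Two further inductions lower the cut rank to zero.

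We prove the same theorem without comparing two proofs. The method is semantic cut elimination [10], in the constructive form known as normalisation by evaluation [4]; the closest instance is Veltri's, for ungraded calculi [12]. Two observations make it particularly short for $\mathsf{mGL}$.

First, each left or structural rule has exactly one premise that shares its succedent. It can therefore be viewed as a rewriting step on contexts, which we call a *move*, and the model needs nothing more than reachability by moves. Second, the moves of the graded fragment remain moves when multiplied by a grade. This lets one small lemma account for graded cut, promotion and the structural rules.

**Roadmap.** Section 2 presents the calculus and the properties of moves. Section 3 builds the model and carries out the two inductions. Section 4 deduces cut elimination, with its algorithm. Section 5 compares the proof with earlier work. From [13] we use only the definition of the logic.

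## 2 Mixed Graded/Linear Logic: Proofs and Moves

Fix a preordered semiring $(\mathcal R,1,*,0,+,\le)$, with both operations monotone. Multiplication need not be commutative. Grades are written $q,r,s$. The formulas are

$$
\begin{array}{ll}
\text{(Graded)} & X,Y ::= P \mid \mathsf J \mid X\boxtimes Y \mid \mathsf{Lin}\,A\\
\text{(Linear)} & A,B,C ::= p \mid \mathsf I \mid A\otimes B \mid A\multimap B \mid \mathsf{Grd}_r\,X .
\end{array}
$$

Here $P$ and $p$ range over two sets of atoms; taking both empty gives the grammar of [13]. The letter $F$ denotes a formula of either kind. As in the original theorem, proofs carry no term annotations.

### 2.1 Sequent Calculus

**Definition 1 (Contexts and sequents).** A *hypothesis* is a linear formula $A$ or a pair $r\odot X$. A *context* $\Theta,\Sigma,\Xi$ is a finite multiset of hypotheses. It is *graded* if all its hypotheses have the form $r\odot X$. The letters $\Phi,\Psi$ always denote graded contexts, and $r*\Phi$ replaces each $q\odot X$ in $\Phi$ by $(r*q)\odot X$.

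A *sequent* is either $\Phi\vdash X$ (fragment $\mathsf{GS}$) or $\Theta\vdash A$ (fragment $\mathsf{MS}$).

The identity and right rules are:

$$
\frac{}{1\odot X\vdash X}\;\mathrm{id}_{\mathsf{GS}}
\qquad
\frac{}{A\vdash A}\;\mathrm{id}_{\mathsf{MS}}
\qquad
\frac{}{\emptyset\vdash\mathsf J}\;\mathsf J_R
\qquad
\frac{}{\emptyset\vdash\mathsf I}\;\mathsf I_R
$$

$$
\frac{\Phi\vdash X\quad\Psi\vdash Y}{\Phi,\Psi\vdash X\boxtimes Y}\;\boxtimes_R
\qquad
\frac{\Theta\vdash A\quad\Sigma\vdash B}{\Theta,\Sigma\vdash A\otimes B}\;\otimes_R
\qquad
\frac{\Theta,A\vdash B}{\Theta\vdash A\multimap B}\;\multimap_R
$$

$$
\frac{\Phi\vdash A}{\Phi\vdash\mathsf{Lin}\,A}\;\mathsf{Lin}_R
\qquad
\frac{\Phi\vdash X}{r*\Phi\vdash\mathsf{Grd}_r\,X}\;\mathsf{Grd}_R
$$

The cut rules are:

$$
\frac{\Xi\vdash A\quad\Sigma,A\vdash C}{\Sigma,\Xi\vdash C}\;\mathrm{cut}
\qquad
\frac{\Phi\vdash X\quad\Sigma,r\odot X\vdash F}{\Sigma,r*\Phi\vdash F}\;\mathrm{gcut}
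$$

The left and structural rules all have the form

$$
\frac{\Sigma,\Theta\vdash F}{\Sigma,\Theta'\vdash F}
$$

where $\Theta\to\Theta'$ is one of the following *moves*.

| | Graded moves | | Mixed moves |
|---|---|---|---|
| weak | $\emptyset\to 0\odot X$ | $\mathsf I_L$ | $\emptyset\to\mathsf I$ |
| cont | $r\odot X,\ s\odot X\to(r+s)\odot X$ | $\otimes_L$ | $A,B\to A\otimes B$ |
| sub | $r\odot X\to s\odot X$, if $r\le s$ | $\mathsf{Grd}_L$ | $r\odot X\to\mathsf{Grd}_r\,X$ |
| $\mathsf J_L$ | $\emptyset\to r\odot\mathsf J$ | $\mathsf{Lin}_L$ | $A\to 1\odot\mathsf{Lin}\,A$ |
| $\boxtimes_L$ | $r\odot X,\ r\odot Y\to r\odot(X\boxtimes Y)$ | $\multimap_L$ | $B\to A\multimap B,\ \Xi$ |

The rule $\multimap_L$ has the additional *side premise* $\Xi\vdash A$. Every sequent in a rule must be well formed, so only graded moves apply when $F$ is graded.

**Remark 2 (Agreement with the original presentation).** In [13] a context is written $\delta\odot\Delta;\Gamma$, using lists and exchange rules. We pair each formula of $\Delta$ with its grade in $\delta$ and forget the order. Each graded move, and gcut, then stands for two original rules, one in each fragment. The original approximation rule raises a whole vector of grades, which amounts to a sequence of sub moves. Deleting or inserting exchanges therefore translates proofs in both directions, and neither translation introduces a cut.

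The auxiliary multicuts of [13] may also be allowed in the input. A multicut on $r_1\odot X,\dots,r_n\odot X$ is derived by contracting these hypotheses (weakening if $n=0$) and applying gcut. The resulting grades agree because $(\sum_i r_i)*q=\sum_i r_i*q$.

### 2.2 Metatheory of Moves

For sets of contexts $S,T$, put

$$
S\cdot T=\{(\Theta,\Sigma)\mid\Theta\in S,\ \Sigma\in T\}.
$$

This product is associative and commutative, with unit $\{\emptyset\}$. For a set $S$ of graded contexts, put $r*S=\{r*\Phi\mid\Phi\in S\}$. Scaling preserves the product and its unit, and satisfies $1*S=S$ and $(r*s)*S=r*(s*S)$.

**Definition 3 (Closures).** Let $\mathsf{CF}(F)$ be the set of contexts $\Theta$ such that $\Theta\vdash F$ has a cut-free proof.

A *path* is a finite, possibly empty, sequence of steps, each rewriting a context $\Sigma,\Theta$ to $\Sigma,\Theta'$ by a move $\Theta\to\Theta'$. In a path, the move $\multimap_L$ is allowed only when $\Xi\in\mathsf{CF}(A)$. A path is *graded* if all its contexts are graded; it then uses only graded moves.

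Write ${\uparrow_{\mathsf M}}S$ for the set of contexts reachable from $S$ by a path. For a set $S$ of graded contexts, write ${\uparrow_{\mathsf G}}S$ for the set of those reachable by a graded path. Finally, ${\uparrow_F}$ means ${\uparrow_{\mathsf G}}$ if $F$ is graded and ${\uparrow_{\mathsf M}}$ if $F$ is linear.

Clearly ${\uparrow_{\mathsf G}}S\subseteq{\uparrow_{\mathsf M}}S$.

**Lemma 4 (Closure).** Let ${\uparrow}$ be either closure.

1. $S\subseteq{\uparrow}S$, and $S\subseteq{\uparrow}T$ implies ${\uparrow}S\subseteq{\uparrow}T$.
2. $({\uparrow}S)\cdot({\uparrow}T)\subseteq{\uparrow}(S\cdot T)$.
3. If $S\subseteq\mathsf{CF}(F)$, then ${\uparrow_F}S\subseteq\mathsf{CF}(F)$.

*Proof.* For (1), use the empty path and concatenation of paths. For (2), run the two paths one after the other, each on its own part of the context. For (3), append the steps of the path to the cut-free proof as inferences. Their side premises have cut-free proofs by definition. ∎

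We use part (1) without further mention.

**Lemma 5 (Scaling).** Let $S$ be a set of graded contexts.

1. $q*({\uparrow_{\mathsf G}}S)\subseteq{\uparrow_{\mathsf G}}(q*S)$.
2. The following inclusions hold, the last when $r\le s$:

$$
0*S\subseteq{\uparrow_{\mathsf G}}\{\emptyset\},\qquad
(r+s)*S\subseteq{\uparrow_{\mathsf G}}\big((r*S)\cdot(s*S)\big),\qquad
s*S\subseteq{\uparrow_{\mathsf G}}(r*S).
$$

*Proof.* For (1), multiply every context of a graded path by $q$. Each move becomes a move of the same name. For weak, cont and sub this holds because $q*0=0$, because $q*(r+s)=q*r+q*s$, and by monotonicity. The moves $\mathsf J_L$ and $\boxtimes_L$ are available at every grade.

For (2), take $\Phi\in S$. For each hypothesis $q\odot X$ of $\Phi$, apply respectively

$$
\begin{aligned}
\emptyset&\to(0*q)\odot X &&\text{(weak)},\\
(r*q)\odot X,\ (s*q)\odot X&\to((r+s)*q)\odot X &&\text{(cont)},\\
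(r*q)\odot X&\to(s*q)\odot X &&\text{(sub)}.
\end{aligned}
$$

This gives graded paths from $\emptyset$ to $0*\Phi$, from $(r*\Phi,\,s*\Phi)$ to $(r+s)*\Phi$, and from $r*\Phi$ to $s*\Phi$. ∎

## 3 Model

Each formula is assigned a set of contexts, called its *values*. Its interpretation consists of everything reachable from a value.

**Definition 6 (Interpretation).** Define $V(F)$ and $[\![F]\!]={\uparrow_F}V(F)$ by recursion on $F$:

$$
\begin{aligned}
V(P)&=\{1\odot P\} & V(p)&=\{p\}\\
V(\mathsf J)&=\{\emptyset\} & V(\mathsf I)&=\{\emptyset\}\\
V(X\boxtimes Y)&=V(X)\cdot V(Y) & V(A\otimes B)&=V(A)\cdot V(B)\\
V(\mathsf{Lin}\,A)&=\{\Phi\text{ graded}\mid\Phi\in[\![A]\!]\} & V(\mathsf{Grd}_r\,X)&=r*V(X)\\
&& V(A\multimap B)&=\{\Theta\mid\{\Theta\}\cdot V(A)\subseteq[\![B]\!]\}.
\end{aligned}
$$

Put $V(r\odot X)=r*V(X)$. For a context $\Theta$, let $V(\Theta)$ be the product of the sets $V(h)$ over its hypotheses $h$, counted with multiplicity.

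By induction on $X$, the set $V(X)$ contains only graded contexts, so the definition makes sense. The same is then true of $V(\Phi)$, and the laws of scaling give $V(r*\Phi)=r*V(\Phi)$.

Both inductions below use the following inclusions:

$$
[\![X]\!]\cdot[\![Y]\!]\subseteq[\![X\boxtimes Y]\!],\qquad
[\![A]\!]\cdot[\![B]\!]\subseteq[\![A\otimes B]\!],
\tag{i}
$$

$$
r*[\![X]\!]\ \subseteq\ {\uparrow_{\mathsf G}}V(r\odot X)\ \subseteq\ [\![\mathsf{Grd}_r\,X]\!],
\tag{ii}
$$

$$
V(A\multimap B)\cdot[\![A]\!]\ \subseteq\ {\uparrow_{\mathsf M}}\big(V(A\multimap B)\cdot V(A)\big)\ \subseteq\ [\![B]\!].
\tag{iii}
$$

After unfolding Definition 6, (i) and (iii) follow from Lemma 4(2), and (ii) from Lemma 5(1).

The first induction shows that the model validates every rule, including cut.

**Lemma 7 (Evaluation).** If $\Theta\vdash F$ has a proof, possibly with cuts, then $V(\Theta)\subseteq[\![F]\!]$.

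*Proof.* By induction on the proof. We begin with the identity and right rules.

- *Identities.* We have $V(A)\subseteq[\![A]\!]$ and $V(1\odot X)=V(X)\subseteq[\![X]\!]$.
- $\mathsf J_R$, $\mathsf I_R$. We have $V(\emptyset)=\{\emptyset\}=V(\mathsf J)=V(\mathsf I)$.
- $\boxtimes_R$, $\otimes_R$. Multiply the two induction hypotheses and apply (i).
- $\multimap_R$. The induction hypothesis $V(\Theta)\cdot V(A)\subseteq[\![B]\!]$ says that $V(\Theta)\subseteq V(A\multimap B)$.
- $\mathsf{Lin}_R$. The members of $V(\Phi)$ are graded and, by induction, lie in $[\![A]\!]$. So they lie in $V(\mathsf{Lin}\,A)$.
- $\mathsf{Grd}_R$. By induction and (ii), $V(r*\Phi)=r*V(\Phi)\subseteq r*[\![X]\!]\subseteq[\![\mathsf{Grd}_r\,X]\!]$.

Every remaining rule, including the two cuts, has a premise $\Sigma,\Theta\vdash F$ and conclusion $\Sigma,\Theta'\vdash F$. It suffices to show

$$
V(\Theta')\subseteq{\uparrow_F}V(\Theta),
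\tag{$\dagger$}
$$

since Lemma 4(2) and the induction hypothesis for that premise then give

$$
V(\Sigma,\Theta')\ \subseteq\ V(\Sigma)\cdot{\uparrow_F}V(\Theta)\ \subseteq\ {\uparrow_F}V(\Sigma,\Theta)\ \subseteq\ [\![F]\!].
$$

We check $(\dagger)$ for each rule. In the last three cases $F$ is linear, so ${\uparrow_F}={\uparrow_{\mathsf M}}$.

- $\mathsf J_L$, $\boxtimes_L$, $\mathsf I_L$, $\otimes_L$, $\mathsf{Grd}_L$. Here $V(\Theta')=V(\Theta)$, by Definition 6 and because scaling preserves the product and its unit.
- weak, cont, sub. These are the three inclusions of Lemma 5(2), with $S=V(X)$.
- gcut. By induction on $\Phi\vdash X$ and (ii), $V(r*\Phi)\subseteq r*[\![X]\!]\subseteq{\uparrow_{\mathsf G}}V(r\odot X)$.
- cut. By induction on $\Xi\vdash A$, we have $V(\Xi)\subseteq[\![A]\!]={\uparrow_{\mathsf M}}V(A)$.
- $\mathsf{Lin}_L$. We have $V(1\odot\mathsf{Lin}\,A)=V(\mathsf{Lin}\,A)\subseteq[\![A]\!]$.
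- $\multimap_L$. By induction on $\Xi\vdash A$ and (iii), $V(A\multimap B)\cdot V(\Xi)\subseteq V(A\multimap B)\cdot[\![A]\!]\subseteq[\![B]\!]$. ∎

The second induction leads back from the model to cut-free proofs. It does not depend on Lemma 7.

**Lemma 8 (Reification and reflection).** For every formula $F$:

- **(a)** $[\![F]\!]\subseteq\mathsf{CF}(F)$;
- **(b)** $1\odot F\in[\![F]\!]$ if $F$ is graded, and $F\in[\![F]\!]$ if $F$ is linear.

*Proof.* We prove both parts together by induction on $F$. For (a) it suffices, by Lemma 4(3), to show $V(F)\subseteq\mathsf{CF}(F)$.

- *Atoms.* Part (a) is the identity rule, and (b) holds by definition.
- *Units.* Part (a) is $\mathsf J_R$ or $\mathsf I_R$. For (b), apply the move $\mathsf J_L$ at grade $1$, or $\mathsf I_L$, to the value $\emptyset$.
- *Tensors.* Part (a) follows from (a) for the two factors by $\boxtimes_R$ or $\otimes_R$. By (b) for the factors and (i), we have $(1\odot X,1\odot Y)\in[\![X\boxtimes Y]\!]$, respectively $(A,B)\in[\![A\otimes B]\!]$. The move $\boxtimes_L$ or $\otimes_L$ gives (b).
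- $\mathsf{Lin}\,A$. A value is graded and lies in $[\![A]\!]\subseteq\mathsf{CF}(A)$, so $\mathsf{Lin}_R$ gives (a). Since $A\in[\![A]\!]$, the move $\mathsf{Lin}_L$ gives $1\odot\mathsf{Lin}\,A\in[\![A]\!]$. This context is graded, so it is a value of $\mathsf{Lin}\,A$, proving (b).
- $\mathsf{Grd}_r\,X$. A value is $r*\Phi$ with $\Phi\in V(X)\subseteq\mathsf{CF}(X)$, so $\mathsf{Grd}_R$ gives (a). By (b) for $X$ and (ii), $r\odot X=r*(1\odot X)\in[\![\mathsf{Grd}_r\,X]\!]$. The move $\mathsf{Grd}_L$ gives (b).
- $A\multimap B$. Let $\Theta$ be a value. Since $A\in[\![A]\!]$, inclusion (iii) gives $(\Theta,A)\in[\![B]\!]\subseteq\mathsf{CF}(B)$, and $\multimap_R$ gives (a). For (b), take any $\Xi\in V(A)$. Then $\Xi\in\mathsf{CF}(A)$, so the move $B\to A\multimap B,\Xi$ is allowed in a path. Since $B\in[\![B]\!]$, we get $(A\multimap B,\Xi)\in[\![B]\!]$. Hence the one-element context $A\multimap B$ belongs to $V(A\multimap B)$. ∎

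## 4 Cut Elimination

**Theorem 9 (Cut elimination for $\mathsf{mGL}$).** For every preordered semiring, there is an algorithm that transforms any proof $\Pi$ of $\delta\odot\Delta\vdash_{\mathsf{GS}}X$ or of $\delta\odot\Delta;\Gamma\vdash_{\mathsf{MS}}A$ into a cut-free proof of the same sequent. The algorithm handles grades only through $0$, $1$, $+$ and $*$.

*Proof.* By Remark 2, we may write the sequent as $\Theta\vdash F$.

*Existence.* Each hypothesis $h$ of $\Theta$ lies in ${\uparrow_F}V(h)$. If $h$ is linear, then so is $F$, and this is Lemma 8(b). If $h=r\odot X$, then Lemma 8(b) and (ii) give $h\in r*[\![X]\!]\subseteq{\uparrow_{\mathsf G}}V(h)$. Lemmas 4(2), 7 and 8(a), in that order, now give

$$
\Theta\ \in\ {\uparrow_F}V(\Theta)\ \subseteq\ [\![F]\!]\ \subseteq\ \mathsf{CF}(F).
\tag{$\ddagger$}
$$

*Algorithm.* We run the same argument while retaining evidence for each membership, in the manner of Kleene's realisability [8]. What counts as a *witness* is defined by recursion on the expression for the set.

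| Membership | Witness |
|---|---|
| $\Theta\in\mathsf{CF}(F)$ | a cut-free proof of $\Theta\vdash F$ |
| $\Theta\in\{\Theta\}$ | trivial |
| $\Theta\in S\cdot T$ | a splitting $\Theta=\Theta_1,\Theta_2$, with witnesses for $\Theta_1\in S$ and $\Theta_2\in T$ |
| $\Theta\in r*S$ | a context $\Phi$ with $\Theta=r*\Phi$, and a witness for $\Phi\in S$ |
| $\Theta\in{\uparrow}S$ | a witness for some $\Theta_0\in S$, and a path of the appropriate kind from $\Theta_0$ to $\Theta$, with cut-free proofs of its side premises |
| $\Phi\in V(\mathsf{Lin}\,A)$ | a witness for $\Phi\in[\![A]\!]$ |
| $\Theta\in V(A\multimap B)$ | a program which, given $\Xi$ and a witness for $\Xi\in V(A)$, halts with a witness for $(\Theta,\Xi)\in[\![B]\!]$ |

Call an inclusion *effective* if some program halts on every witness for its left side and returns a witness, for the same context, for its right side. Effective inclusions are closed under composition, products and scaling. The steps of the proof are effective as follows.

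- The laws of products and scaling rearrange tuples.
- Lemma 4 forms an empty path, concatenates paths, or appends a path to a proof.
- Lemma 5(1) scales a path. Lemma 5(2) writes down the displayed moves, and respectively discards, duplicates or keeps the witness for $\Phi\in S$.
- Applying a right rule or a move in Lemma 8 extends a proof or a path by one step.
- Membership in $V(A\multimap B)$ is used only through (iii). There the stored program is called on a valid witness, so it halts.
- Membership in $V(A\multimap B)$ is established twice. In Lemma 7, the required program is the one for the premise of $\multimap_R$, with the witness for the first factor fixed. In Lemma 8(b), it runs the program of part (a) for $A$, and then appends $\multimap_L$ to the path witnessing $B\in[\![B]\!]$. Both halt by the induction hypothesis.

Structural recursion on $\Pi$ and on formulas therefore assembles a terminating program for $(\ddagger)$. Its output is a witness for $\Theta\in\mathsf{CF}(F)$, which is a cut-free proof.

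Finally, store contexts as lists, and record each equality of multisets by a permutation. Every such equality above comes from reordering hypotheses or from applying a semiring law to individual grades. The permutations are thus known, and no grades need to be compared. They supply the exchange rules of the output. ∎

**Example 10 (A cut against contraction).** Work over $\mathbb N$. For any $Y$, two identities, $\boxtimes_R$ and cont give a proof $D_Y$ of $2\odot Y\vdash Y\boxtimes Y$. Put $X=P\boxtimes P$ and cut $D_P$ into $D_X$, obtaining $4\odot P\vdash X\boxtimes X$.

Evaluating $D_P$ produces the value $\Psi=(1\odot P,1\odot P)$ of $X$, with a path from $\Psi$ to $2\odot P$. The cut scales this path by $2$. The contraction in $D_X$ duplicates the value, so the result is the value $(\Psi,\Psi)$ of $X\boxtimes X$ with the path

$$
\Psi,\Psi\ \longrightarrow^{*}\ 2*\Psi\ \longrightarrow\ 4\odot P .
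$$

Reification turns the value into four identities and three uses of $\boxtimes_R$, and the path into three contractions.

## 5 Discussion

### 5.1 Relating evaluation and cut reduction

Each device in the original proof has a small counterpart here. Commuting a cut past left rules becomes concatenation of paths (Lemma 4). The principal reductions for units, tensors and $\mathsf{Grd}_r$ become the equalities $V(\Theta')=V(\Theta)$ in Lemma 7. Multicut is used in [13] to keep the induction going when contraction duplicates the cut formula. Here contraction duplicates a value, which does not affect an induction on the input proof.

The two fragments need separate closures, because Lemma 5(1) fails for arbitrary paths, even those with graded endpoints. Take the non-negative reals, preordered by equality. There is a path $\emptyset\to\mathsf I\to1\odot\mathsf{Lin}\,\mathsf I$, but there is none from $\emptyset$ to $\tfrac12\odot\mathsf{Lin}\,\mathsf I$. Such a path could contain only the formulas $\mathsf I$ and $\mathsf{Lin}\,\mathsf I$, and would produce only integer grades. The clause for $V(\mathsf{Lin}\,A)$ keeps each mixed path inside a value, where it never has to be scaled.

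Theorem 9 is the full cut elimination statement of [13]. That paper also uses its particular reduction procedure to generate an equational theory, which it compares with categorical models. Our algorithm is a different procedure, and we make no claim about that theory.

### 5.2 Related work on semantic cut elimination

The pattern of Lemmas 7 and 8 is not new. It goes back to Tait's computability method [11] and to the normalisation by evaluation of Berger and Schwichtenberg [4]. For linear logic, Okada [10] proves cut elimination in a syntactic instance of Girard's phase semantics [6], and Lemma 8 is the analogue of his main lemma.

Veltri [12] normalises natural deduction proofs of the Lambek calculus using a monad of pending eliminations, and discusses extensions to multiplicative and dual intuitionistic linear logic. Our paths are a sequent calculus version of that monad. Treating $\multimap_L$ and $\mathsf{Lin}_L$ as moves removes the need for separate judgments of neutral and normal proofs. The distinction between $V(F)$ and $[\![F]\!]$ resembles the polarised placement of the monad studied by Abel and Sattler [1]. Bernardy and Abel [5] use a resource semantics with scaling to normalise a linear $\lambda$-calculus with general modalities. What we add is the model for $\mathsf{mGL}$: two reachability closures, only the smaller of which is required to respect scaling.

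There are also general syntactic results for neighbouring systems. Licata, Shulman and Riley [9] prove cut admissibility for a calculus parameterised by a mode theory, and the super exponentials of Bauer and Laurent [2] include semiring-graded linear logic. Deducing Theorem 9 from either would require their cut elimination argument, together with an encoding of $\mathsf{mGL}$ that reflects cut-free proofs. Hanukaev and Eades [7] generalise $\mathsf{mGL}$ to a type system with many modes, relating the two at the level of categorical semantics.

### 5.3 Further work

It would be interesting to extend the model to the modes of [7], with one closure for each mode. Additive disjunction would need trees in place of paths, since its left rule has two premises that share the succedent.

## References

[1] A. Abel and C. Sattler. Normalization by evaluation for call-by-push-value and polarized lambda-calculus. arXiv:1902.06097, 2019.

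[2] E. Bauer and O. Laurent. Super exponentials in linear logic. arXiv:2112.14964.

[3] P. N. Benton. A mixed linear and non-linear logic: Proofs, terms and models. In *CSL 1994*, LNCS 933, pages 121–135, 1995.

[4] U. Berger and H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. In *LICS 1991*, pages 203–211.

[5] J.-P. Bernardy and A. Abel. Arbitrary functors as modalities in a linear calculus. arXiv:2610.23023, 2026.

[6] J.-Y. Girard. Linear logic. *Theoretical Computer Science*, 50:1–102, 1987.

[7] P. Hanukaev and H. Eades III. A unification of graded and substructural logics. In *MFPS 2026*. arXiv:2605.17112.

[8] S. C. Kleene. On the interpretation of intuitionistic number theory. *Journal of Symbolic Logic*, 10:109–124, 1945.

[9] D. R. Licata, M. Shulman and M. Riley. A fibrational framework for substructural and modal logics. In *FSCD 2017*, LIPIcs 84, article 25.

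[10] M. Okada. Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic. *Theoretical Computer Science*, 227:333–396, 1999.

[11] W. W. Tait. Intensional interpretations of functionals of finite type I. *Journal of Symbolic Logic*, 32:198–212, 1967.

[12] N. Veltri. Normalization by evaluation for the Lambek calculus. In *NCL 2022*. arXiv:2204.06719.

[13] V. Vollmer, D. Marshall, H. Eades III and D. Orchard. A mixed linear and graded logic: Proofs, terms, and models. In *CSL 2025*, LIPIcs 326, pages 32:1–32:21. Version with appendices: arXiv:2401.17199.
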